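\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Prescribing the entire blowup surface]{The entire blowup surface of a nonlinear wave can be prescribed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smooth positive function $\sigma$ on $\R^n$ with $\sup|\nabla\sigma|<1$ is the blowup time of a solution to the Cauchy problem for the focusing wave equation
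$$
u_{tt}-\Delta u=\tfrac{2(p+1)}{(p-1)^2}|u|^{p-1}u
$$
with data on $\{t=0\}$. This holds for all $p>1$ when $n=1$ and for all $p>4$ when $n=2$ or $3$. Earlier constructions gave a solution only in a thin layer along the surface.

When $n=2$ or $3$, the solution can be made to follow any given solution until just before it blows up. When $n=1$, every region between two smooth uniformly space-like curves is the maximal domain of a solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real solutions of the focusing wave equation
\begin{equation}\label{nlw}
\Box u:=u_{tt}-\Delta u=F(u),\qquad F(u):=\alpha(\alpha+1)|u|^{p-1}u,\qquad \alpha:=\tfrac2{p-1},
\end{equation}
on $\R^{1+n}$, with $p>1$. The constant is chosen so that $(T-t)^{-\alpha}$ is a solution.

By finite speed of propagation, a solution with data on $\{t=0\}$ that is not global lives on a region $\{0\le t<\sigma(x)\}$, where $\sigma$ is $1$-Lipschitz. The graph of $\sigma$ is the \emph{blowup surface}. We call it \emph{uniformly space-like} if $\sup|\nabla\sigma|<1$. Our question is which functions $\sigma$ arise from the Cauchy problem in this way.

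Necessary conditions go back to Caffarelli and Friedman \cite{CF}. In one dimension, Merle and Zaag \cite{MZ1,MZ2} proved that the blowup curve is $C^1$ and space-like outside a discrete set.

Sufficient conditions begin with Kichenassamy and Littman \cite{KL}, who constructed solutions blowing up on analytic space-like hypersurfaces; see also \cite{Alinhac,Kbook}. Killip and Vi\c{s}an \cite{KV} treated $C^\infty$ curves in one dimension, for all powers. Cazenave, Martel, and Zhao \cite{CMZ2} prescribed a piece of the surface in higher dimensions. Recently, Kadar and Li \cite{KadarLi} gave a local existence and stability theory for every dimension and power.

These constructions are local. The solution is obtained in a layer along the surface, whose thickness depends on high derivatives of $\sigma$. As \cite[Remark~3]{KV} points out, it may not be defined on any complete time slice. Cauchy data are obtained when the surface is so flat that the layer reaches $\{t=0\}$. That is enough to prescribe the set of first singularities \cite{KV,CMZ1,Kcontrol}, but not the surface.

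The difficulty is that a solution continued backward from its blowup surface tends to blow up again. Of the solutions independent of $x$ that tend to $+\infty$ as $t\nearrow T$, only $(T-t)^{-\alpha}$ exists for all earlier times. A surface that bends on a short length scale makes the solution large on that scale, and one might expect this to limit how far back the solution can exist. We show that there is no such limit.

\begin{theorem}[Cauchy data with a prescribed blowup surface]\label{T:main}
Suppose that {\rm(i)} $n=1$ and $p>1$, or {\rm(ii)} $n\in\{2,3\}$ and $p>4$. Let $\sigma\in C^\infty(\R^n)$ be positive, with $\sup|\nabla\sigma|<1$. Then \eqref{nlw} has a solution $u$ on $\{0\le t<\sigma(x)\}$ such that
\begin{equation}\label{blowup}
\lim_{t\nearrow\sigma(x)}\bigl(\sigma(x)-t\bigr)^{\alpha}u(t,x)=\bigl(1-|\nabla\sigma(x)|^2\bigr)^{\alpha/2},
\end{equation}
locally uniformly in $x$. If $p$ is an odd integer, then $u$ is $C^\infty$. For other $p$, it is continuous with locally finite energy in case {\rm(i)}, and $C^3$ in case {\rm(ii)}.
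\end{theorem}

\begin{remarks}
1. No smallness is assumed, and no bound is imposed on the higher derivatives of $\sigma$. By uniqueness, $u$ is the maximal solution with data $(u(0),u_t(0))$.

2. Case (ii) includes the energy-critical quintic equation in three dimensions and all the energy-supercritical powers there.

3. We do not settle the range $1<p\le4$ in dimensions two and three, which includes the cubic equation. Nor do we treat $n\ge4$, or surfaces with characteristic points.
\end{remarks}

In case (ii), the solution need give no sign of the coming blowup in any Lebesgue norm of finite exponent. One may take $v=0$ in the next statement.

\begin{theorem}[Following a given solution]\label{T:approx}
In case {\rm(ii)} of Theorem~\ref{T:main}, let $v$ be a $C^2$ solution of \eqref{nlw} on $\{0\le t\le\sigma(x)\}$. Let $\sigma_0$ be continuous with $0\le\sigma_0<\sigma$, and let $1\le q<\infty$ and $\eta>0$. Then $u$ can be chosen so that
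$$
\Bigl\|\sup_{0\le t\le\sigma_0(x)}|u(t,x)-v(t,x)|\Bigr\|_{L^q_x(\R^n)}<\eta .
$$
\end{theorem}

In one dimension we can prescribe the past boundary as well, or do without it.

\begin{theorem}[Maximal domains in one dimension]\label{T:1d}
Let $n=1$ and $p>1$. Let $\sigma_+$ be smooth with $\sup|\sigma_+'|<1$. Let $\sigma_-<\sigma_+$ be another such function, or let $\sigma_-\equiv-\infty$. For any signs $\iota_\pm\in\{-1,1\}$, there is a solution of \eqref{nlw} on $\{\sigma_-(x)<t<\sigma_+(x)\}$ with
$$
|\sigma_\pm(x)-t|^\alpha\, u(t,x)\to\iota_\pm\bigl(1-\sigma_\pm'(x)^2\bigr)^{\alpha/2}
$$
locally uniformly at each finite boundary. It has the regularity stated in Theorem~\ref{T:main}.
\end{theorem}

Section~\ref{S:local} supplies the local solution, by the Fuchsian method of \cite{KL,KV}. In Section~\ref{S:1d} we prove Theorem~\ref{T:1d}, which contains case (i) of Theorem~\ref{T:main}. We straighten the boundaries by a conformal map, as in \cite{KV}, and then exchange the roles of space and time. The equation becomes defocusing, and a renormalized energy gives global existence. Sideways energy estimates are a classical tool in control theory; see \cite{Zuazua}.

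For $n\ge2$ the sideways problem is ill-posed. We instead cut off the local solution, which creates a forcing term near the blowup surface, and then make the nonlinearity produce this forcing. If a small, rapidly oscillating wave $w$ focuses on a set of codimension two, then $F(w)$ can converge to a measure on that set. The condition $p>4$ ensures that only the focus contributes. Sums of such measures approximate any forcing.

Each such wave also meets the blowup surface, and would displace it. We prevent this by adding a reflected wave and a boundary layer. The foci are placed so close to the surface that neither wave focuses again. The waves are built in Section~\ref{S:parametrix}. Section~\ref{S:estimates} contains the stability estimate, and Section~\ref{S:construction} removes the forcing one piece at a time.

Nonlinear effects at a focus were studied by Joly, M\'etivier, and Rauch \cite{JMR} and by Carles and Rauch \cite{CR}. The use of oscillations to generate a source term is familiar from convex integration and from high-frequency limits in general relativity \cite{Burnett}. Like John \cite{John}, we rely on the positivity of the fundamental solution for $n\le3$.

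\section{Existence and properties of local solutions}\label{S:local}

Let $n\le3$, and let $\Sigma=\{t=\sigma(x)\}$ be smooth and uniformly space-like. Since \eqref{nlw} is reversible, we place the solution to the \emph{future} of $\Sigma$. Set
$$
\tau:=t-\sigma(x),\quad U_0:=(1-|\nabla\sigma|^2)^{\alpha/2}\tau^{-\alpha},\quad \beta:=\alpha+2,\quad \gamma:=\beta(\beta-1).
$$
Then $F'(U_0)=\gamma(1-|\nabla\sigma|^2)\tau^{-2}$. The causal past of a compact set meets $\{\tau\ge0\}$ in a compact set. We write $J^+(K)$ for the causal future of $K$.

For $g$ supported in $\{\tau\ge0\}$, the forward solution of $\Box z=g$ is
\begin{equation}\label{E}
Eg(t,x):=\int_{\R^3}\frac{g(t-|x-x'|,x')}{4\pi|x-x'|}\,dx'.
\end{equation}
When $n<3$, we regard $g$ as independent of the extra variables. The operator $E$ preserves positivity. Moreover,
$$
\Box\tau^N=N(N-1)(1-|\nabla\sigma|^2)\tau^{N-2}+N\tau^{N-1}\Delta\sigma,
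$$
and $\tau$ increases along causal curves. Hence, on any compact set and for $N$ large,
\begin{equation}\label{barrier}
E(\tau^{N-2})\le CN^{-2}\tau^N\qquad\text{and}\qquad E(\tau^N|g|)\le\tau^NE|g|,
\end{equation}
with $C$ independent of $N$.

We write $g\in\cC^m$ if, in some one-sided neighborhood of $\Sigma$, the function $g$ is smooth and
$$
(\tau\partial_\tau)^j\partial_x^kg=O(\tau^m)\qquad\text{for all } j,k,
$$
locally uniformly in the coordinates $(\tau,x)$. We call $g$ \emph{flat} if it belongs to every $\cC^m$.

\begin{lemma}[Flat errors]\label{L:flat}
Suppose $\tilde u-U_0\in\cC^m$ for some $m>-\alpha$, and that $e:=F(\tilde u)-\Box\tilde u$ is flat. Then
\begin{equation}\label{zeq}
z=E\bigl[F(\tilde u+z)-F(\tilde u)+e\bigr]
\end{equation}
has a flat solution near $\Sigma$. Near a compact part of $\Sigma$, it is the only solution that is $O(\tau^N)$, provided $N$ exceeds a number depending only on $\sigma$ and that part.
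\end{lemma}

\begin{proof}
Work in the past cone of a point close to $\Sigma$. For $|z|\le\tau^N$ we have $|F'(\tilde u+z)|\le2\gamma\tau^{-2}$ there. By \eqref{barrier}, the right side of \eqref{zeq} is a contraction in the norm $\sup|z|/\tau^N$ for $N$ large. This gives existence and uniqueness, so the local solutions patch together.

The Picard iterates $z_j$ are smooth and flat. Suppose their derivatives of order less than $|k|$ are $O(\tau^\infty)$ uniformly in $j$. Then
$$
|\partial^kz_{j+1}|\le E\bigl[2\gamma\tau^{-2}|\partial^kz_j|+O(\tau^\infty)\bigr].
$$
By \eqref{barrier}, $\partial^kz_j=O(\tau^\infty)$ uniformly in $j$. Induction on $|k|\ge0$ shows that $z$ is flat.
\end{proof}

The following is known in various forms \cite{Kbook,KV,KadarLi}.

\begin{proposition}[Local solution]\label{P:local}
Near $\Sigma$, equation \eqref{nlw} has a solution $U$ with $U-U_0\in\cC^{1-\alpha}$.
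\end{proposition}

\begin{proof}
For $m>1-\beta$ with $m\ne\beta$, the equation $(\partial_\tau^2-\gamma\tau^{-2})v=G\in\cC^{m-2}$ has the solution
\begin{equation}\label{euler}
v=\frac1{2\beta-1}\Bigl[\tau^\beta\int_{\tau_*}^\tau r^{1-\beta}G\,dr-\tau^{1-\beta}\int_0^\tau r^\beta G\,dr\Bigr]\in\cC^m.
\end{equation}
Here $G$ is first cut off to a neighborhood of $\Sigma$, and $\tau_*=0$ if $m>\beta$, while $\tau_*>0$ otherwise.

We have $\Box U_0-F(U_0)\in\cC^{-\alpha-1}$. Suppose $\tilde u-U_0\in\cC^{1-\alpha}$ and $v\in\cC^m$ with $m\ge1-\alpha$. Adding $v$ to $\tilde u$ changes $\Box\tilde u-F(\tilde u)$ by
$$
(1-|\nabla\sigma|^2)(\partial_\tau^2-\gamma\tau^{-2})v\quad\text{modulo }\cC^{m-1}.
$$
So we can improve the error by one order at a time, lowering $m$ by $\frac12$ if it equals $\beta$. Borel summation of the corrections leaves a flat error, and Lemma~\ref{L:flat} applies.
\end{proof}

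\section{Conformal maps and the one-dimensional problem}\label{S:1d}

\begin{lemma}[Straightening the boundaries]\label{L:conformal}
The region in Theorem~\ref{T:1d} is the image of $\{0<s<1\}$, or of $\{s>0\}$ if $\sigma_-\equiv-\infty$, under a diffeomorphism $(s,y)\mapsto(t,x)$ of $\R^2$ for which $\partial_s^2-\partial_y^2=\lambda\,\Box$ with $\lambda$ smooth and positive.
\end{lemma}

\begin{proof}
The curves have the form $x+t=h_\pm(x-t)$, where $h_-<h_+$ are increasing diffeomorphisms of $\R$. For an increasing diffeomorphism $g$, put
$$
x-t=g(y+s),\qquad x+t=(h_+\circ g)(y-s).
$$
This has the stated effect on $\Box$, and it maps $\{s>0\}$ onto $\{t<\sigma_+\}$.

It maps $\{s<1\}$ onto $\{t>\sigma_-\}$ if $g(y+2)=H(g(y))$, where $H:=h_-^{-1}\circ h_+$. To arrange this, take $g(y)=y$ near $0$ and $g(y)=H(y-2)$ near $2$. Interpolate with $g'>0$, and extend by the functional equation. As $H(b)>b$ for all $b$, the function $g$ is onto.
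\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1d}]
Let $\varsigma$ be the distance from $s$ to the boundary of the interval in Lemma~\ref{L:conformal}. Cutting off the solutions of Proposition~\ref{P:local}, with the given signs, we obtain a smooth function $U$ supported in $\{s\le1\}$ that solves the equation near the boundary. There,
\begin{equation}\label{1dU}
|\partial_y^jU|\lesssim|U|\sim\varsigma^{-\alpha},\qquad \partial_y^j\bigl(\lambda F'(U)-\gamma\varsigma^{-2}\bigr)=O(\varsigma^{-1}).
\end{equation}
Put $f:=U_{ss}-U_{yy}-\lambda F(U)$, which vanishes near the boundary. Then $U+z$ is a solution precisely when
\begin{equation}\label{sideways}
z_{yy}-z_{ss}+\lambda\bigl[F(U+z)-F(U)\bigr]=f.
\end{equation}

We treat $y$ as time. Fix $Y$, and solve \eqref{sideways} for $|y|\le Y$ on $\{\varsigma>\eps\}$, with Dirichlet conditions and with $z=z_y=0$ at $y=0$. This is a nonsingular semilinear problem in one space dimension, which is locally well-posed in the energy space. The solution is supported in $\{s\le1+Y\}$. All constants below are independent of $\eps$.

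Let $\Pi:=\int_0^z[F(U+r)-F(U)]\,dr$, so that $\Pi\sim(|U|+|z|)^{p-1}z^2$. By homogeneity, $|U\partial_U\Pi|\lesssim\Pi$. Also $|\partial_U\Pi|\lesssim1+\Pi$ where $U$ is bounded. In view of \eqref{1dU}, the energy $\mathcal E:=\int\frac12(z_y^2+z_s^2)+\lambda\Pi\,ds$ satisfies
$$
|\mathcal E'|=\Bigl|\int fz_y+\lambda_y\Pi+\lambda U_y\partial_U\Pi\,ds\Bigr|\lesssim1+\mathcal E .
$$
Thus $z$ exists for $|y|\le Y$, has bounded energy, and obeys $|z|\lesssim\varsigma^{1/2}$.

Let $\eps\to0$ and $Y\to\infty$ along a subsequence. The solutions converge locally uniformly, and we obtain a continuous solution $u=U+z\in H^1_{\rm loc}$ with the required boundary behavior. The functions $u_t\pm u_x$ solve transport equations with locally bounded right sides, so they are locally square integrable on each time slice.

Now let $p$ be an odd integer. The truncated solutions are smooth, because $z=0$ near the corners. We show by induction that $z_j:=\partial_y^jz$ has bounded energy, and hence that $|z_j|\lesssim\varsigma^{1/2}$.

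Let $V(s)\ge0$ be smooth and equal to $\gamma\varsigma^{-2}$ near the boundary, and let $\theta:=\min(\alpha,\frac12)$. Expand the polynomial $F$ in \eqref{sideways} and differentiate. By \eqref{1dU} and the inductive hypothesis,
$$
(\partial_y^2-\partial_s^2+V)z_j=R,\qquad |R|\lesssim\varsigma^{\theta-3/2}|z_j|+\varsigma^{\theta-1}.
$$
Choose $b(s)$ with $|b|\le\frac12$, supported near the boundary, and equal there to $\frac12\varsigma^\theta\varsigma'(s)$. Multiply by $\partial_yz_j+b\,\partial_sz_j$. The boundary terms have a favorable sign, and we find
\begin{multline*}
\frac{d}{dy}\int\tfrac12\bigl(|\nabla z_j|^2+Vz_j^2\bigr)+b\,\partial_yz_j\,\partial_sz_j\,ds\\
+\frac12\int b'|\nabla z_j|^2-(bV)'z_j^2\,ds\le2\int|R||\nabla z_j|\,ds.
\end{multline*}
Near the boundary, the second integrand is comparable to $\varsigma^{\theta-1}(|\nabla z_j|^2+\varsigma^{-2}z_j^2)$. There it absorbs the right side, up to the integrable function $C\varsigma^{\theta-1}$. Elsewhere, all terms are bounded by a multiple of one plus the energy.

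Gronwall's inequality completes the induction for $y\ge0$, and $y\le0$ is the same. Derivatives in $s$ are then controlled by the equation.
\end{proof}

\section{Building the parametrix}\label{S:parametrix}

From now on, $n\in\{2,3\}$ and $p>4$, so $\alpha<1$. Time is reversed as in Section~\ref{S:local}. Thus $\sigma<0$, and we seek a solution on
$$
D:=\{\sigma(x)<t\le0\}.
$$
Write $x=(x_\perp,x_3)$ with $x_\perp\in\R^2$. The variable $x_3$ is absent when $n=2$.

All perturbations will be supported in compact sets $\Omega=J^+(K)\cap\{t\le0\}$, where $K\subset\overline D$ is compact. For $1\le q<\infty$ we use the norms
$$
\|g\|_q:=\bigl\|\sup_t1_\Omega|g|\bigr\|_{L^q_x},\qquad [g]_q:=\sup_\Omega\bigl(E(1_\Omega|g|^q)\bigr)^{1/q}.
$$
Both families obey H\"older's inequality. By \eqref{E} and Cauchy--Schwarz, $[g]_q\lesssim\|g\|_{2q}$. Functions are Borel, and their values over a null set of $x$ play no role.

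\begin{proposition}[Parametrix]\label{P:parametrix}
There is a neighborhood $\cN$ of $\Sigma$ with the following property. Each $Q\in\cN\cap\{\tau>0\}$ has a neighborhood $\mathcal U_Q$ such that the conclusions below hold for every measure
\begin{equation}\label{elementary}
\nu=F\bigl(g(t,x_3)\bigr)\,\delta_{Q_\perp}(x_\perp),\qquad g\in C_c^\infty,\quad \operatorname{supp}\nu\subset\mathcal U_Q.
\end{equation}

Let $\bar u-U_0\in\cC^0$ and $0<\kappa<1$. Put $a:=\eps^{\frac12-\frac2p}$ and $\tau_0:=\frac12\tau(Q)$. There are a compact set $K\subset\Sigma$, within distance $C_\sigma\tau(Q)$ of $Q$, and a smooth function $s$ comparable to $\tau$, such that for small $\eps$ there is a continuous $w=w_\eps$, supported in $\Omega$, with these properties.
\begin{enumerate}
\item On $\{s<\eps^\kappa\}$, the function $w$ is smooth and
$$
|\Box w-F(\bar u+w)+F(\bar u)|\le C_M\,a\,\tau^M\quad\text{for all }M.
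$$
For fixed $\eps$, this error is flat and $w\in\cC^0$.
\item On $\{s\ge\eps^\kappa\}$, $\Box w$ is a measure, and $E(1_{\{s\ge\eps^\kappa\}}|\Box w|)\lesssim a\eps^{-\kappa}$.
\item $|w|\lesssim a$ where $\tau\le\tau_0$, and also outside the ball of radius $2\tau(Q)$ about $Q$.
\item As $\eps\to0$, we have $[w]_r\to0$ for all $r<p$.
\item The function $\zeta:=E\bigl(1_{\{\tau\ge\tau_0\}}F(w)-\nu\bigr)$ satisfies $\|\zeta\|_q\to0$ for all $q<\infty$.
\end{enumerate}
Here $C_\sigma$ depends only on $\sup|\nabla\sigma|$, and the other constants are independent of $\eps$.
\end{proposition}

We call the measures \eqref{elementary} \emph{elementary sources}. The proof needs three lemmas. The first concerns the rays.

Translate in space so that $Q=(t_0,0)$, and put $\delta:=\tau(Q)$. The null line $x=(t-t_0)e_1$ meets $\Sigma$ at a point $P$ in the past of $Q$. Along the segment from $P$ to $Q$, the function
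$$
\phi_+:=t+\bigl((\delta+|x_\perp|)^2+x_3^2\bigr)^{1/2}
$$
solves the eikonal equation, and is smooth except at $Q$. Its rays focus on $\{x_\perp=0\}$. When $n=3$, they focus a second time on the circle $\{|x_\perp|=\delta,\ x_3=0\}$. Let $\phi_-$ be the other solution of the eikonal equation near $P$ that agrees with $\phi_+$ on $\Sigma$.

\begin{lemma}[The reflected rays do not focus]\label{L:rays}
If $Q$ lies in a small enough neighborhood $\cN$ of $\Sigma$, then $\phi_-$ extends smoothly to a tube about its ray from $P$, up to time $t=0$.
\end{lemma}

\begin{proof}
Along a ray of a solution $\phi$ of the eikonal equation, the Jacobian of the ray map is $\det(I+\lambda\nabla^2\phi)$, where $\lambda$ is the affine parameter. The Hessian annihilates the null vector $\nabla\phi$ and maps into its orthogonal complement, which contains $\nabla\phi$. So the Jacobian is a polynomial of degree at most $n-1$. For $\phi_+$, it has $n-1$ simple roots, all in the future of $P$.

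Let $\delta\to0$ with $Q$ in a bounded set, and dilate by $1/\delta$ about $Q$. Along a subsequence, $\Sigma$ converges smoothly to a space-like plane. In the limit, $\phi_-$ is the Lorentz reflection of $\phi_+$ in that plane, so its Jacobian has $n-1$ simple roots in the past of $P$. These roots persist for small $\delta$, and there can be no others. Hence the ray map is a diffeomorphism on a thin tube.
\end{proof}

Near $P$, put $s:=\frac12(\phi_+-\phi_-)$ and $y_1:=\frac12(\phi_++\phi_-)$, and complete these to coordinates $(s,y)$. The function $s$ is a smooth positive multiple of $\tau$, and we extend it as such. For the Minkowski product of signature $(+,-,\dots,-)$, the eikonal equations give
\begin{equation}\label{metric}
\langle ds,ds\rangle=-\langle dy_1,dy_1\rangle=:\mu>0,\qquad\langle ds,dy_1\rangle=0 .
\end{equation}

A \emph{profile} is a smooth real function that is $2\pi$-periodic, with mean zero, in its last variable $\vartheta$. A subscript $k$ denotes a Fourier coefficient in $\vartheta$.

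\begin{lemma}[Boundary layer]\label{L:layer}
Let $B(y,\vartheta)$ be a profile supported in a compact part of the chart, and let $s_1:=\eps^\kappa$. On $\{0<s\le s_1\}$ there is a function $w=O(a)$ that has property {\rm(1)} and vanishes unless $y$ lies over the support of $B$. On $\{s=s_1\}$,
\begin{equation}\label{split}
\begin{aligned}
w&=aB^0(y)+a\sum_\pm B^\pm(y,\phi_\pm/\eps),\\
\partial_sw&=\frac a\eps\sum_\pm\pm\partial_\vartheta B^\pm(y,\phi_\pm/\eps)+O(a/s_1).
\end{aligned}
\end{equation}
The function $B^0$ and the profiles $B^\pm$ are bounded in $C^\infty$ as $\eps\to0$, and $B^+\to B$ in $C^\infty$.
\end{lemma}

\begin{proof}
We take $w=aW(s,y,y_1/\eps)$, with $W$ periodic in $\vartheta$ and defined on a fixed interval $0<s\le s_0$. By \eqref{metric}, $\mu^{-1}\Box$ acts on $W$ as $\partial_s^2-\eps^{-2}\partial_\vartheta^2+\mathcal R$. Here $\mathcal R$ is a sum of terms, each the product of a smooth function of $(s,y)$, some $y$ derivatives, and at most one of $\partial_s$ and $\eps^{-1}\partial_\vartheta$. Set
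$$
L:=\partial_s^2-\eps^{-2}\partial_\vartheta^2-\gamma s^{-2},\qquad \ell:=\frac{s\eps}{s+\eps}.
$$

Let $\cB^m$ consist of the families $W$ for which $(\ell\partial_s)^j\partial_{y,\vartheta}^iW=O(s^m)$ uniformly in $\eps$, for all $i,j$. With $\langle\cdot\rangle$ denoting the mean in $\vartheta$, define
$$
X^m:=\{W\in\cB^m:\partial_s\langle W\rangle\in\cB^{m-1}\},\qquad
Y^m:=\{G:\ell G\in\cB^{m-1},\ \langle G\rangle\in\cB^{m-2}\}.
$$
Then $\cB^{m-2}\subset Y^m$. As $\mathcal R$ commutes with the mean, it maps $X^m$ to $Y^{m+1}$.

We claim that $L$ has a right inverse $Y^m\to X^m$ for $m>0$, $m\neq\beta$. For the mean, use \eqref{euler}. For $k\ne0$, put $S:=|k|s/\eps$ and
$$
\mathsf j(S):=\sqrt{\pi S/2}\,J_{\beta-1/2}(S),\qquad \mathsf y(S):=\sqrt{\pi S/2}\,Y_{\beta-1/2}(S).
$$
These Bessel functions solve the homogeneous equation, and their Wronskian is one. For $S\le1$ they are $O(S^\beta)$ and $O(S^{1-\beta})$, respectively. For $S\ge1$ they are bounded. Set
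$$
W_k:=\frac\eps{|k|}\Bigl[\mathsf y\int_0^s\mathsf j\,G_k\,ds'-\mathsf j\int_{s_*}^s\mathsf y\,G_k\,ds'\Bigr],
$$
where $s_*=0$ if $m>\beta$, and $s_*=\eps/|k|$ otherwise. We have $|G_k|\lesssim_M|k|^{-M}s^{m-1}/\ell$. Splitting the integrals at $S=1$ gives
$$
|W_k|+|\ell\partial_sW_k|\lesssim_M|k|^{-M}s^m\qquad\text{for all }M.
$$
Derivatives in $y$ commute with these formulas, and higher derivatives in $s$ are bounded using the equation. This proves the claim.

Let $\mathcal E(W):=(a\mu)^{-1}[\Box w-F(\bar u+w)+F(\bar u)]$. For $W\in\cB^0$ and $a$ small, the hypothesis on $\bar u$ gives $\mu^{-1}F'(\bar u+aW)-\gamma s^{-2}\in\cB^{\alpha-2}$. Therefore
\begin{equation}\label{gain}
\mathcal E(W+Z)-\mathcal E(W)-LZ\in Y^{m+\alpha}\qquad\text{for }Z\in X^m,\ m\ge0.
\end{equation}
We start from
$$
W^{(0)}:=\sum_{k\ne0}2e^{i\frac{\pi\beta}2\sgn k}B_k(y)\,\mathsf j(|k|s/\eps)\,e^{ik\vartheta}\in X^0.
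$$
As $LW^{(0)}=0$ and $\mathcal E(0)=0$, we have $\mathcal E(W^{(0)})\in Y^\alpha$.

Fix $m_0\in(0,\alpha]$ with $\beta/m_0\notin\Z$. By the claim and \eqref{gain}, we can add corrections $Z_j\in X^{jm_0}$, for $j\ge1$, so that after the $j$th step the error lies in $Y^{(j+1)m_0}$. Cutting off $Z_j$ to a short interval in $s$ does not affect this. We choose the interval, independently of $\eps$, so that the first $j$ seminorms of $Z_j$ in $X^{(j-1)m_0}$ are at most $2^{-j}$.

The sum $W$ then satisfies $W-W^{(0)}\in X^{m_0}$ and $\mathcal E(W)\in\bigcap_mY^m$. Thus $\mathcal E(W)=O(\eps^{-1}s^M)$ for all $M$. As $\eps^{-1}\le s^{-1/\kappa}$ for $s\le s_1$, property (1) follows. None of these steps enlarges the support in $y$.

Finally, at $s=s_1$, define $B^0:=\langle W\rangle$ and
$$
B^\pm_k:=\tfrac12e^{\mp iks_1/\eps}\bigl(W_k\pm\tfrac\eps{ik}\partial_sW_k\bigr),\qquad k\neq0.
$$
Since $\phi_\pm=y_1\pm s$ and $\ell\sim\eps$ there, we obtain \eqref{split} and the uniform bounds. The expansion $\mathsf j(S)=\cos(S-\frac{\pi\beta}2)+O(S^{-1})$, which may be differentiated, shows that $B^+-B=O(s_1^{m_0}+\eps/s_1)$ in $C^\infty$.
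\end{proof}

The last lemma shows that a focus can have a nonzero net effect.

\begin{lemma}[A profile with positive effect]\label{L:profile}
Let $0\le\chi\in C_c^\infty(-1,1)$ with $\chi\not\equiv0$. There is an even profile $h(\vartheta)$ such that
$$
\cW(\xi,\vartheta):=\int\chi(\varphi)\,h(\vartheta-\xi_1\cos\varphi-\xi_2\sin\varphi)\,d\varphi
$$
satisfies $c_*:=\int_{\R^2}\langle|\cW|^{p-1}\cW\rangle\,d\xi>0$.
\end{lemma}

\begin{proof}
By van der Corput's lemma, $|\cW_k(\xi)|\lesssim|h_k|\,|k\xi|^{-1/2}$. So the integral converges for $p>4$.

Let $h$ be the periodization of $h^0(\vartheta/\eta)$ minus its mean, where $h^0\ge0$ is an even bump function with $h^0(0)=1$. Then $\cW\ge-C\eta$ everywhere, and $\cW\ge c$ when $|\xi|+|\vartheta|\le c\eta$. The region $|\xi|\le1$ therefore contributes at least $c\eta^3-C\eta^p$.

We also have $|h_k|\lesssim\eta(1+\eta|k|)^{-2}$. The Hausdorff--Young inequality gives $\|\cW(\xi,\cdot)\|_{L^p}\lesssim|\xi|^{-1/2}\eta^{\frac12+\frac1p}$. So the region $|\xi|>1$ contributes $O(\eta^{1+p/2})$. As $p>4$, the total is positive for small $\eta$.
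\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:parametrix}]
\emph{Step 1: The focusing wave.} Put
$$
\Phi:=t-(x_1\cos\varphi+x_2\sin\varphi-\delta)\cos\theta-x_3\sin\theta .
$$
Let $G(\varphi,\theta,\Phi,\vartheta)$ be a profile supported near $(\varphi,\theta,\Phi)=(0,0,t_0+\delta)$, and define
$$
I[G]:=\eps^{-\frac2p-\frac{n-2}2}\iint G(\varphi,\theta,\Phi,\Phi/\eps)\,d\varphi\,d\theta .
$$
When $n=2$, we set $\theta=0$ and omit that integral. As a superposition of plane waves, $I[G]$ solves $\Box I[G]=0$.

We apply stationary phase \cite[\S7.7]{Hormander} to each Fourier mode. All estimates are uniform for $G$ bounded in $C^\infty$ and $(t,x)$ in a compact set. The stationary points correspond to the rays of $\phi_+$, which are thus labelled by $(\varphi,\theta,\Phi)$. Away from the tube of rays that carry $G$, the function $I[G]$ and its derivatives are $O(\eps^\infty)$. Away from the focal points, $I[G]=O(a)$. Before the first focus,
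\begin{equation}\label{wkb}
I[G]=aA(t,x,\phi_+/\eps)+\text{a remainder }\varrho,\qquad |\varrho|+\eps|\nabla_{t,x}\varrho|\lesssim a\eps .
\end{equation}
The profile $A$ solves the transport equation $2\langle d\phi_+,dA\rangle+(\Box\phi_+)A=0$. On each ray, $A_k$ is $|k|^{-(n-1)/2}e^{-i(n-1)\pi\sgn k/4}G_k$ times a smooth positive factor. Hence $G\mapsto A$ is an isomorphism, in the $C^\infty$ topology, onto the solutions of the transport equation supported in the tube.

Let $\Gamma\subset\R^n$ be the set $\{x_\perp=0\}$, together with the focal circle when $n=3$. Put $d:=\dist(x,\Gamma)$. We claim that
\begin{equation}\label{majorant}
|I[G]|\lesssim\eps^{-2/p}(1+d/\eps)^{-1/2}.
\end{equation}
For $n=2$, this is van der Corput's lemma. For $n=3$ there are two cases.

If $|x_\perp|\le\delta/2$, the critical points in $\theta$ are nondegenerate. That integral gains $\eps^{1/2}$ and leaves the phase
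$$
t+\bigl((\delta-x_1\cos\varphi-x_2\sin\varphi)^2+x_3^2\bigr)^{1/2}.
$$
If $|x_\perp|\ge\delta/2$, the critical points in $\varphi$ are nondegenerate. That integral gains $\eps^{1/2}$ and leaves the phase $t-(\pm|x_\perp|-\delta)\cos\theta-x_3\sin\theta$. In either case, the first two derivatives of the remaining phase have combined size $\gtrsim d$. Van der Corput's lemma gives \eqref{majorant}.

\emph{Step 2: The choice of $G$.} Take $\mathcal U_Q$ and the support of $\chi$ so small that all the rays involved lie in the chart at $P$ and in the tube of Lemma~\ref{L:rays}, and focus only where $\tau>\tau_0$ and within distance $2\tau(Q)$ of $Q$. Let $h$, $\cW$, and $c_*$ be as in Lemma~\ref{L:profile}.

For $n=2$, take $G=c_*^{-1/p}g(\Phi-\delta)\chi(\varphi)h(\vartheta)$. For $n=3$, take
$$
G_k=b(\theta,\Phi)\,\chi(\varphi)\sqrt{|k|/2\pi}\;e^{i\pi\sgn k/4}\,h_k,
$$
with $b$ to be chosen.

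Parametrize each component of $\Gamma$ by arclength $l$, and let $\eps\xi\in\R^2$ be the normal displacement from it. For bounded $\xi$, the computation in Step 1 gives
\begin{equation}\label{inner}
\eps^{2/p}I[G]=\cW^*\bigl(t,l,\xi,(t+\psi(l))/\eps\bigr)+o(1),
\end{equation}
where $\cW^*$ and $\psi$ are as follows.

On the axis, $\psi=R:=(\delta^2+x_3^2)^{1/2}$. The critical point $\theta_*$ is given by $\tan\theta_*=-x_3/\delta$, and $\Phi_{\theta\theta}=-R$ there. Consequently,
$$
\cW^*=R^{-1/2}\,b(\theta_*,t+R)\,\cW(\delta\xi/R,\vartheta).
$$
Define $b$ by $b(\theta_*,t+R):=c_*^{-1/p}(\delta/R)^{2/p}R^{1/2}g(t,x_3)$. Then
\begin{equation}\label{effect1}
\int_{\R^2}\langle F(\cW^*)\rangle\,d\xi=F(g)\qquad\text{on the axis}.
\end{equation}
When $n=2$, \eqref{inner} and \eqref{effect1} hold with $\psi=\delta$, directly from the definition.

On the circle, $\psi=0$. The critical point in $\varphi$ has $\Phi_{\varphi\varphi}=\delta\cos\theta>0$. So $\cW^*$ is a superposition of the functions $h^\dagger(\vartheta-\xi_1\cos\theta-\xi_2\sin\theta)$, where $h^\dagger_k=i\sgn(k)h_k$. As $h$ is even, $h^\dagger$ is odd. Hence $\cW^*$ is odd in $(\xi,\vartheta)$, and
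\begin{equation}\label{effect2}
\int_{\R^2}\langle F(\cW^*)\rangle\,d\xi=0\qquad\text{on the circle}.
\end{equation}

\emph{Step 3: Gluing.} Let $B$ be the restriction to $\Sigma$ of the profile $A$ in \eqref{wkb}. On $\{s\le s_1\}$, define $w$ by Lemma~\ref{L:layer}. This gives (1).

Let $A^\pm$ solve the transport equations for $\phi_\pm$, with data $B^\pm$ on $\{s=s_1\}$. Then $\Box[aA^\pm(t,x,\phi_\pm/\eps)]=O(a)$ wherever the phase is smooth. Let $G_\eps$ correspond to $A^+$ as in Step 1. Since $B^+\to B$, we have $G_\eps\to G$ in $C^\infty$.

Define $w^+$ to be $aA^+(t,x,\phi_+/\eps)$ for $\tau\le\tau_0/2$. For $\tau\ge\tau_0$, define it to be $I[G_\eps]$, cut off to a neighborhood of its tube. Join the two by a fixed partition of unity. By \eqref{wkb}, $\Box w^+=O(a)$. On $\{s\ge s_1\}$, set
$$
w:=w^++aA^-(t,x,\phi_-/\eps)+aB^0(y)\chi_0(s),
$$
where $\chi_0$ is a fixed cutoff equal to one near $s=0$. The support of $w$ lies in $J^+(K)$, for a suitable compact neighborhood $K$ of $P$ in $\Sigma$.

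By \eqref{split}, $w$ is continuous, and $\partial_sw$ jumps by $O(a/s_1)$ across $\{s=s_1\}$. Each light ray meets this space-like surface at most once, and transversally. So $E$ applied to its surface measure is bounded. This proves (2), and (3) follows from Step 1.

\emph{Step 4: The limit.} The whole of $w$ obeys \eqref{majorant}, and it obeys \eqref{inner} because $G_\eps\to G$. When $n=2$, we regard $\Gamma$ as a line in $\R^3$, in keeping with \eqref{E}.

In \eqref{E}, integrate first along the lines or circles parallel to $\Gamma$. This replaces $|x-x'|^{-1}$ by a logarithmic kernel in the two normal variables. For $4<r\le p$, we obtain
\begin{equation}\label{logbound}
E(|w|^r)(t,x)\lesssim\eps^{2-2r/p}\bigl(1+|\log(\eps+d(x))|\bigr)\qquad\text{on }\Omega .
\end{equation}
With H\"older's inequality, this gives (4). It also gives $|\zeta|\lesssim1+|\log d|$. By dominated convergence, (5) will follow if $\sup_t|\zeta(t,x)|\to0$ for each $x\notin\Gamma$.

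Fix such an $x$ and a large number $\Lambda$. By \eqref{majorant}, the points with $d(x')>\Lambda\eps$ contribute $O_x(\Lambda^{2-p/2})+o(1)$ to $E(F(w))$. For the other points we use \eqref{inner}. Let $\rho(l)$ be the distance from $x$ to the point of $\Gamma$ with parameter $l$. Then $|x-x'|=\rho(l)-\eps\,\mathbf n(l)\cdot\xi+o(\eps)$ for some $\mathbf n(l)\in\R^2$. Up to $o(1)$, each component of $\Gamma$ thus contributes
$$
\int\!\!\int_{|\xi|\le\Lambda}F\Bigl(\cW^*\Bigl(t-\rho,\,l,\,\xi,\,\frac{t+\psi-\rho}\eps+\mathbf n\cdot\xi\Bigr)\Bigr)\frac{d\xi\,dl}{4\pi\rho}.
$$

The function $\psi-\rho$ is real-analytic in $l$. On the axis, it is constant only if $n=3$ and $x$ lies on the circle. On the circle, it is constant only if $x$ lies on the axis. So its derivative is nonzero almost everywhere.

Approximate the integrand uniformly by trigonometric polynomials in the last argument. The Riemann--Lebesgue lemma then allows us to replace it by its mean in that argument, uniformly in $t$. Finally, let $\Lambda\to\infty$. By \eqref{effect1} and \eqref{effect2}, the limit is $E\nu(t,x)$. This proves (5).
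\end{proof}

\section{Basic estimates for a singular wave equation}\label{S:estimates}

The intermediate solutions in our construction have logarithmic singularities along their sources. The following class allows for this.

\begin{definition}[Forced solution]
Let $f$ be a measure on $D$ that vanishes near $\Sigma$. A \emph{forced solution with source $f$} is a function $u$ on $D$ such that $\Box u=F(u)+f$ in distributions, $u-U_0\in\cC^0$, and $\|1_{D'}u\|_q<\infty$ for every compact $D'\subset D$ and every $q<\infty$.
\end{definition}

\begin{proposition}[Stability]\label{P:stability}
Given a forced solution $\bar u$ and a set $\Omega$ as in Section~\ref{S:parametrix}, there are $N$ and $\eta_0>0$ with the following property. Let $f$ vanish near $\Sigma$, and let $h\in\cC^0$ satisfy $\|h\|_q<\infty$ for all $q<\infty$. Suppose that $h$ and the measure
$$
e:=F(\bar u+h)+f-\Box(\bar u+h)
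$$
are supported in $\Omega$, and that $e$ is flat near $\Sigma$. If
$$
[h]_{p-1}\le\eta_0\qquad\text{and}\qquad E|e|\le\eta\tau^N\ \text{ on }\Omega,\quad\text{with }\eta\le\eta_0,
$$
then there is a function $z$, supported in $\Omega$ and obeying $|z|\le2\eta\tau^N$, such that $\bar u+h+z$ is a forced solution with source $f$.
\end{proposition}

\begin{proof}
We solve \eqref{zeq} with $\tilde u=\bar u+h$. On $\Omega$ we have $|\bar u|\le C\tau^{-\alpha}+b$, where $b\geq0$ and $[b]_p<\infty$. For $|z|\le1$ and any $\Lambda\ge1$, it follows that
$$
|F'(\tilde u+z)|\le C\bigl(\tau^{-2}+\Lambda^{p-1}+\Lambda^{-1}b^p+|h|^{p-1}\bigr).
$$
By \eqref{barrier}, the Lipschitz constant of the right side of \eqref{zeq} in the norm $\sup_\Omega|z|/\tau^N$ is at most
$$
C\bigl(\Lambda^{p-1}N^{-2}+\Lambda^{-1}[b]_p^p+[h]_{p-1}^{p-1}\bigr).
$$
Choose $\Lambda$ large, then $N$ large, and then $\eta_0$ small. We can make this at most $\frac12$, and also ensure $2\eta_0\tau^N\le1$ on $\Omega$. The contraction mapping theorem gives $z$.

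If $N$ is large enough, the uniqueness part of Lemma~\ref{L:flat} shows that $z$ is flat near $\Sigma$. Hence $\tilde u+z$ is a forced solution.
\end{proof}

We also need to know that elementary sources are dense.

\begin{lemma}[Discretizing the source]\label{L:discrete}
Let $f$ be continuous, with compact support in $\cN\cap\{\tau>0\}$. There are finite sums $\nu_J$ of elementary sources, supported in any given neighborhood of the support of $f$, such that $\|E(\nu_J-f)\|_q\to0$ for all $q<\infty$ as $J\to\infty$.
\end{lemma}

\begin{proof}
As $E$ is locally bounded on $L^\infty$, we may assume that $f$ is smooth. Put
$$
\nu_J:=J^{-2}\sum_{X\in\Z^2/J}f(t,X,x_3)\,\delta_X(x_\perp).
$$
Then $E\nu_J$ is a Riemann sum for $Ef=\int\mathcal F\,dx_\perp'$, where $\mathcal F$ is the result of performing the $x_3'$ integral in \eqref{E}. Uniformly in $t$,
$$
|\mathcal F|\lesssim1+\bigl|\log|x_\perp-x_\perp'|\bigr|,\qquad|\nabla_{x_\perp'}\mathcal F|\lesssim|x_\perp-x_\perp'|^{-1}.
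$$
Hence $|E(\nu_J-f)|\lesssim J^{-1}+J^{-2}|\log\dist(x_\perp,\Z^2/J)|$, which tends to zero in every $L^q_x$.

It remains to split each term of $\nu_J$. Choose finitely many smooth $\chi_j(t,x_3)\ge0$, each supported in some $\mathcal U_Q$ with $Q_\perp=X$, such that $\sum\chi_j^p=1$ on the support of $f(\cdot,X,\cdot)$. For $C>\sup|f|$,
$$
f(t,X,x_3)=\sum_j\bigl(\chi_j(f+C)^{1/p}\bigr)^p-\sum_j\bigl(\chi_jC^{1/p}\bigr)^p .
$$
Each summand, with its sign, equals $F(g)$ for some smooth $g$.
\end{proof}

\section{Construction of the blowup solution}\label{S:construction}

\begin{proposition}[Removing a piece of the source]\label{P:remove}
Let $\bar u$ be a forced solution with source $f+f_0$, where $f_0$ is continuous and has compact support in $\cN\cap\{0<\tau<1\}$. Let $\mathcal O$ be an open set containing the closed ball of radius $2\tau(Q)$ about each point $Q$ of that support. Given $q<\infty$ and $\eta>0$, there is a forced solution $u$ with source $f$ such that
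$$
\|1_{D\setminus\mathcal O}(u-\bar u)\|_q<\eta .
$$
Moreover, $u=\bar u$ outside $J^+(K)$, for a compact set $K$ within distance $C_\sigma+1$ of the support of $f_0$.
\end{proposition}

\begin{proof}
We first replace $f_0$ by the measure $\nu_J$ of Lemma~\ref{L:discrete}. Apply Proposition~\ref{P:stability} with source $f+\nu_J$ and with $h=E(\nu_J-f_0)$. Then $e=F(\bar u+h)-F(\bar u)$ is supported in a fixed set $\{\tau\ge c\}$. By H\"older's inequality, $[e]_1\to0$ and $[h]_{p-1}\to0$. For large $J$, we obtain a forced solution with source $f+\nu_J$ that is as close to $\bar u$ as we wish in the norm $\|\cdot\|_q$.

We now remove the finitely many elementary sources in $\nu_J$, one after another. Changing notation, let $\bar u$ be the current solution and $f+\nu$ its source, where $\nu$ is elementary. Let $N$ be given by Proposition~\ref{P:stability}. The set $\Omega$, and hence $N$, does not depend on $\kappa$. Fix
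$$
0<\kappa<\tfrac1{N+2}\bigl(\tfrac12-\tfrac2p\bigr).
$$
Take $h=w+\zeta$ from Proposition~\ref{P:parametrix}. By (4) and (5), $[h]_{p-1}\to0$. The error is
$$
e=F(\bar u+w+\zeta)-F(\bar u)-1_{\{\tau\ge\tau_0\}}F(w)-\Box w .
$$
Note that $\zeta=0$ where $\tau<\tau_0$. We show that $E|e|\le o(1)\tau^N$ by considering three regions.

\textbf{Region I:} $s<\eps^\kappa$. By (1), $e$ is flat and $|e|\lesssim a\tau^{N-2}$. By \eqref{barrier}, its contribution is $O(a)\tau^N$.

\textbf{Region II:} $s\ge\eps^\kappa$ and $\tau<\tau_0$. Here we also include the term $\Box w$ on $\{\tau\ge\tau_0\}$. By (3),
$$
|F(\bar u+w)-F(\bar u)|\lesssim a\bigl(1+|\bar u|^{p-1}\bigr).
$$
Together with (2), this bounds the contribution by $Ca\eps^{-2\kappa}$. The contribution vanishes unless $\tau\gtrsim\eps^\kappa$. It is therefore at most $Ca\eps^{-(N+2)\kappa}\tau^N=o(1)\tau^N$.

\textbf{Region III:} $\tau\ge\tau_0$. The remaining terms are bounded by a multiple of
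$$
|\zeta|\bigl(|\bar u|+|w|+|\zeta|\bigr)^{p-1}+|\bar u||w|^{p-1}+|\bar u|^{p-1}|w| .
$$
In this region $[\bar u]_r<\infty$ for all $r$. By (4), (5), and H\"older's inequality, the norm $[\cdot]_1$ of this expression tends to zero. Its contribution is supported in $\{\tau\ge\tau_0\}$, so it is $o(1)\tau^N$.

For small $\eps$, Proposition~\ref{P:stability} now gives a forced solution $\bar u+w+\zeta+z$ with source $f$. As $\eps\to0$, we have $z\to0$ uniformly and $\|\zeta\|_q\to0$. By (3), $w\to0$ uniformly outside $\mathcal O$. The statement about supports holds at every step.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:approx}]
Case (i) follows from Theorem~\ref{T:1d}. In case (ii), it suffices to prove Theorem~\ref{T:approx}, since we may take $v=0$ and $\sigma_0=0$. After time reversal, $\sigma<\sigma_0\le0$. Let $\mathcal O:=\{t<\sigma_0(x)\}$. Shrink $\cN$ so that each $Q\in\cN\cap D$ has $\tau(Q)<1$, and so that the closed ball of radius $2\tau(Q)$ about it lies in $\mathcal O$.

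Let $U$ be the local solution of Proposition~\ref{P:local}. Take a smooth cutoff $\chi$ that equals one near $\Sigma$ and is supported in the part of $\cN$ where $U$ is defined. Then
$$
u_0:=\chi U+(1-\chi)v
$$
is a forced solution. Its source $f$ is continuous, is supported in $\cN$, and vanishes near $\Sigma$. Also $u_0=v$ outside $\mathcal O$. A partition of unity in $x$ writes $f$ as a locally finite sum $\sum_{j\ge1}f_j$ of compactly supported pieces.

Apply Proposition~\ref{P:remove} repeatedly. We obtain forced solutions $u_j$, with sources $\sum_{i>j}f_i$, such that
$$
\|1_{D\setminus\mathcal O}(u_j-u_{j-1})\|_q<2^{-j-1}\eta .
$$
The difference $u_j-u_{j-1}$ is supported in $J^+(K_j)$, and the sets $K_j$ leave every compact set. Each compact subset of $\overline D$ has a compact past in $\overline D$. On such a subset, the sequence $u_j$ is therefore eventually constant.

The limit $u$ is a forced solution with source zero, and it satisfies the estimate of Theorem~\ref{T:approx}. As $u-U_0\in\cC^0$, it satisfies \eqref{blowup}.

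It remains to prove regularity. Work in the past of a compact subset of $D$. Let $\chi_1(\tau)$ vanish near $\tau=0$, and equal one outside a layer in which $u$ is smooth and positive. Then, almost everywhere,
$$
\chi_1u=E\bigl(\chi_1F(u)+[\Box,\chi_1]u\bigr).
$$
Since $[\chi_1^{1/p}u]_p<\infty$, the right side is bounded. Thus $u$ is locally bounded in $D$.

Now take difference quotients in this identity and apply Gronwall's inequality in $L^\infty$. Inductively, $u\in W^{k,\infty}_{\rm loc}(D)$ whenever $F\in C^k$. For $p>4$ this gives $u\in C^3$, and for odd integers $p$ it gives $u\in C^\infty$.
\end{proof}

\end{document}
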